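\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\Tr}{X^{\mathrm{Tr}}}
\newcommand{\xx}{\mathcal Z}
\newcommand{\Exc}{\mathsf{Exc}}
\newcommand{\e}{\mathsf e}
\newcommand{\zc}{\zeta_{\mathrm c}}
\newcommand{\n}{\mathfrak n}
\newcommand{\Sg}{\mathscr S}
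\newcommand{\si}{\mathscr T_{\mathrm{Sin}}}
\newcommand{\Ler}{\mathscr L}
\newcommand{\MR}{\mathscr M}
\newcommand{\Y}{\mathscr Y}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\embed}{\hookrightarrow}
\allowdisplaybreaks

\begin{document}

\title[Pathwise singular times for SPDE\lowercase{s}]{Pathwise singular times for SPDE\lowercase{s}:\\ Leray's inequality, criticality, and optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random set of times at which a path of a weak solution to a semilinear parabolic SPDE is singular. Under stochastic maximal regularity and weak-strong uniqueness, we prove a pathwise form of Leray's inequality. The lengths of the intervals of regularity, raised to the power $d=1-\ell\,\Exc$, have a sum bounded by a multiple of the $L^\ell$-energy of the path plus a random variable with exponential tails. Here $\Exc$ is the excess of the energy space over the critical regularity. No moment condition is needed, and the equation need not be well-posed in the energy space.

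This summability condition is exact: every random closed null set that satisfies it is the singular set for some equation in the class. The results strengthen recent bounds of Agresti, which concern the deterministic times that are singular with positive probability. They also give a negative answer, in the abstract setting, to a question of Agresti on the Minkowski dimension of those times. For the 3D Navier-Stokes equations with H\"older continuous transport or Lie noise, almost every path of an annealed strong Leray-Hopf solution satisfies Leray's summability condition with exponent $1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Global solutions of supercritical parabolic equations are usually available only in a weak sense, and they may lose regularity at certain \emph{singular times}. For the 3D Navier-Stokes equations (NSEs), Leray \cite{Leray} (see also \cite{OP}) proved that these times form a closed null set, and that the bounded intervals of regularity $I$ satisfy
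\begin{equation}\label{eq:leray}
\textstyle\sum_I |I|^{1/2}\lesssim \int_0^\infty\|\nabla u\|_{L^2}^2\,\dd t.
\end{equation}
This inequality implies the classical bounds by $1/2$ on the Hausdorff dimension \cite{Sch76} and the Minkowski dimension \cite{RS,Kuk} of the singular times.

For stochastic PDEs (SPDEs), the singular times form a random set $\Sg=\Sg(\omega)$, which contains $0$ by convention. Agresti \cite{A} recently developed a theory for a large class of SPDEs with multiplicative noise. It bounds the dimensions of certain deterministic, or \emph{annealed}, sets $\si^\varepsilon$ and $\si$. We show in Lemma \ref{l:structure} that
\begin{equation}\label{eq:annealed}
\si^\varepsilon=\{t:\P(t\in\Sg)\geq\varepsilon\},\qquad \si=\{t:\P(t\in\Sg)>0\}.
\end{equation}
These sets therefore miss singularities that occur at random times with a diffuse law. In Example \ref{ex:brownian}, $\si=\{0\}$, while $\Sg$ contains a level set of Brownian motion. The pathwise problem is raised in \cite[Subsection 1.3]{A} and left open there.

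We solve this problem by extending \eqref{eq:leray} to the paths of SPDEs, and we prove that the resulting condition cannot be improved. The results are presented as follows:
\begin{itemize}
\item Subsection \ref{ss:intro_NS} -- Pathwise bounds for the stochastic 3D NSEs.
\item Subsection \ref{ss:intro_abs} -- The abstract inequality, and an exact description of the possible pathwise and annealed singular sets.
\end{itemize}

\subsection{Pathwise singular times for stochastic 3D Navier-Stokes equations}\label{ss:intro_NS}
On $\T^3=\R^3/\mathbb Z^3$, consider
\begin{equation}\label{eq:NS}
\dd u=\big(\Delta u-\mathbb P\nabla\cdot(u\otimes u)\big)\dd t+\sum_{n\geq1}\mathbb P\big[(\sigma_n\cdot\nabla)u+\mu_nu\big]\circ\dd W^n,
\end{equation}
where $\mathbb P$ is the Helmholtz projection. The vector fields $\sigma_n(t,x)$ and the matrices $\mu_n(t,x)$ are deterministic and measurable, and $\nabla\cdot\sigma_n=0$. For some $\gamma>0$, both $(\sigma_n)_n$ and $(\mu_n)_n$ are bounded in $C^\gamma(\T^3;\ell^2)$, uniformly in time. This covers rough Kraichnan noise and Lie transport.

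A positive time is regular for a path if, near that time, the path is H\"older continuous of every order below $1/2$ in time and below $1+\gamma$ in space. Let $\Sg$ be the set of the remaining times.

\begin{theorem}[Informal version of Theorem \ref{t:NS}]\label{t:NS_intro}
Let $u$ be an annealed strong Leray-Hopf solution to \eqref{eq:NS}, and let $T<\infty$. Almost surely, $\Sg$ is a null set and the following hold, where $I$ runs over the components of $(0,T)\setminus\Sg$.
\begin{enumerate}[{\rm(1)}]
\item $\sum_I|I|^{1/2}<\infty$. In particular, $\Sg$ has zero $1/2$-dimensional Minkowski content and Hausdorff measure.
\item Let $q\in[2,\infty)$, $0<\nu+\frac3q<1$, $\ell>0$ and $d=1-\frac\ell2(1-\nu-\frac3q)$. If the path lies in $L^\ell(0,T;B^{-\nu}_{q,\infty})$, then $\sum_I|I|^d<\infty$ when $d>0$, and $\Sg\cap(0,T]=\emptyset$ when $d\leq0$.
\end{enumerate}
\end{theorem}

The annealed dimension bounds are \cite[Theorems 5.5 and 5.6]{A}. The conditional one requires a moment bound and $\nu<\min\{\gamma,3/q\}$. Both restrictions are absent here. In particular, the admissible negative smoothness no longer depends on the regularity of the noise.

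\subsection{The abstract formulation and its optimality}\label{ss:intro_abs}
We work with the class of equations used in \cite{A}, which comes from the theory of Agresti and Veraar \cite{AV1,AV2,AVs}:
\begin{equation}\label{eq:SEE}
\dd v+Av\,\dd t=F(v)\,\dd t+\big(Bv+G(v)\big)\dd W.
\end{equation}
The pair $(A,B)$ has stochastic maximal regularity on a couple $X_1\embed X_0$, and initial data are taken in a trace space $\Tr$. The nonlinearities are locally Lipschitz on intermediate spaces $X_{\beta_j}$, and they determine a critical smoothness $\zc$; see Assumption \ref{ass:eq}. We measure the energy in any of the spaces
\begin{equation}\label{eq:Z}
\xx=(X_0,X_1)_{\zeta,\infty},\qquad \max\{\zc,0\}<\zeta<\min_j\beta_j,
\end{equation}
and we put $\Exc=\zeta-\zc$. Let $\Ler_d$ be the class of closed null sets $E\subseteq[0,\infty)$ that contain $0$ and satisfy $\sum_I|I|^d<\infty$ for every $T$, the sum being over the components of $(0,T)\setminus E$.

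\begin{theorem}[Informal version of Theorems \ref{t:main} and \ref{t:converse}]\label{t:intro}
Let $u$ have the weak-strong uniqueness property for \eqref{eq:SEE} from almost every initial time. Let $\ell>0$ and $d=1-\ell\,\Exc$, and suppose that $u\in L^\ell_{\rm loc}([0,\infty);\xx)$ a.s.
\begin{enumerate}[{\rm(1)}]
\item If $d>0$, then $\Sg\in\Ler_d$ a.s. More precisely, the components $I$ of $(0,T)\setminus\Sg$ satisfy
$$
\sum_I|I|^d\leq C\int_0^T\|u\|_{\xx}^\ell\,\dd t+\Xi,\qquad \P(\Xi>\lambda)\leq C\exp(-\lambda/C),
$$
with $C$ independent of $u$. Moreover, $\si^\varepsilon\in\Ler_d$ for all $\varepsilon\in(0,1)$.
\item If $d\leq0$, then $\Sg=\{0\}$ a.s.
\item If $d>0$, then every random element of $\Ler_d$ occurs as $\Sg$ for some such equation and process. Every countable union of sets in $\Ler_d$ occurs as $\si$.
\end{enumerate}
\end{theorem}

The main result of \cite{A}, Theorem 3.8 there, assumes $\xx\embed\Tr$, $\ell\geq1$ and a moment bound on the energy. It gives zero Minkowski content for $\si^\varepsilon$ and zero Hausdorff measure for $\si$, in a dimension which is at least $d$. Theorem \ref{t:intro} contains that result; see Remark \ref{r:compare}. Part (2) confirms the global regularity expected in \cite[Subsection 1.2]{A}.

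It is asked below \cite[Theorem 3.8]{A} whether the Minkowski bound extends to $\si$. By part (3) it does not, since $\si$ can be the set of nonnegative rationals. Example \ref{ex:dense} shows that it fails even for deterministic coefficients and a smooth deterministic initial datum.

\subsection{Strategy, related work, and limitations}
Leray's proof uses a lower bound on the blow-up rate before each singular time. As pointed out in \cite{A}, a pathwise copy of this argument would need lifetime estimates that hold simultaneously for all initial times along each realization of the noise. We avoid such estimates.

Proposition \ref{p:eps} shows that a blow-up which uses little energy has small \emph{conditional} probability, uniformly in the initial datum. Such blow-ups may still occur infinitely often. However, $\sum_I|I|^d$ is the time integral of an adapted process, namely a power of the time elapsed since the last singularity. Their contribution is therefore a small fraction of the whole sum in conditional expectation, and it can be absorbed. A second counting argument, on intervals where the equation is essentially linear, proves Proposition \ref{p:eps} itself. This is why well-posedness in $\xx$ is not needed.

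The framework, the exponent $1-\ell\,\Exc$, and the weak-strong uniqueness for \eqref{eq:NS} are taken from \cite{A}. Deterministic conditional bounds are due to Giga \cite{Giga} and Luo \cite{Luo}. For additive noise, Flandoli and Romito \cite{FR} proved pathwise partial regularity by reduction to a random PDE. Serrin-type criteria for strong solutions of SPDEs are given in \cite[Theorem 4.11]{AV2} and \cite[Theorem 2.9]{AVNS}. Our Lemma \ref{l:local} is a Caccioppoli-type estimate in the time variable; a spatially localized stochastic Caccioppoli inequality appears in \cite{A2}. Testing the sharpness of partial regularity in a larger class of equations goes back to Scheffer \cite{Sch87}.

Our optimality statement concerns the class \eqref{eq:SEE}. We do not construct singular solutions of \eqref{eq:NS}, and our examples are not required to satisfy an energy inequality. For \eqref{eq:NS} with time-independent coefficients, we only reduce the Minkowski question to a regularity problem (Remark \ref{r:dichotomy}).

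\subsection{Notation}
We work on a filtered probability space $(\Omega,\F,(\F_t)_{t\geq0},\P)$ such that $\F_0$ contains the null sets. Progressive means strongly progressively measurable. We write $|\cdot|$ for Lebesgue measure and set $\inf\emptyset=\infty$. The $K$-functional is
$$
K(\theta,x)=\inf\{\|x_0\|_{X_0}+\theta\|x_1\|_{X_1}:x=x_0+x_1\};
$$
see \cite{BL} for real and complex interpolation. Thus $\|x\|_\xx=\sup_{\theta>0}\theta^{-\zeta}K(\theta,x)$, which is infinite if $x\notin\xx$. We put $N(x)=1+\|x\|_\xx$. Implicit constants may depend on the equation, the exponents and the time horizon, but not on the solution.

\section{Preliminaries}

\subsection{Gap sums and fractal dimensions}
Let $E\subseteq[0,\infty)$ be closed with $0\in E$. Its \emph{gaps} are the components of $(0,\infty)\setminus E$. For $d\in(0,1)$, define
$$
\alpha_E(t)=t-\max(E\cap[0,t]),\qquad \mathsf L_d(E,T)=d\int_0^T\alpha_E(t)^{d-1}\,\dd t.
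$$
If $|E\cap[0,T]|=0$, then $\mathsf L_d(E,T)$ is the sum of $|I\cap(0,T)|^d$ over the gaps $I$. Otherwise it is infinite. Hence $E\in\Ler_d$ if and only if $\mathsf L_d(E,T)<\infty$ for all $T$.

Let $\mathcal N_T(E,r)$ be the least number of intervals of radius $r$ that cover $E\cap[0,T]$. The upper Minkowski content is $\M^d(E)=\sup_T\limsup_{r\downarrow0}r^d\mathcal N_T(E,r)$, and the Minkowski dimension is the infimum of the exponents for which it vanishes. The relation between gaps and dimension is classical \cite{BT}. We use it in the following form.

\begin{lemma}\label{l:gaps}
If $E\in\Ler_d$, then $\sum_{k\geq0}2^{-kd}\mathcal N_T(E,2^{-k})<\infty$ for all $T$. Consequently $\M^d(E)=0$, and $E$ has zero Hausdorff measure even for the gauge $r^d\log(1/r)$.
\end{lemma}

\begin{proof}
Let $r\leq1$, and let $(t_i)$ be a maximal $r$-separated subset of $E\cap[0,T]$. The intervals $(t_i,t_i+r)$ are disjoint, and $\alpha_E<r$ on them. Therefore
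$$
r^d\mathcal N_T(E,r)\leq r^{d-1}|\{t\leq T+1:\alpha_E(t)<r\}|.
$$
The sum of the right-hand side over $r=2^{-k}$ is at most $C_d\,\mathsf L_d(E,T+1)$. The last assertions follow because a summable nonnegative sequence $(a_k)$ satisfies $a_k\to0$ and $\liminf_k ka_k=0$.
\end{proof}

\subsection{Stochastic maximal regularity and critical smoothness}
Let $X_1\embed X_0$ be a dense embedding of UMD Banach spaces of type $2$. Let $p\in[2,\infty)$ and $\kappa\in[0,\frac p2-1)\cup\{0\}$, and let $W$ be a cylindrical Brownian motion in a separable Hilbert space $H$. Put
$$
X_\theta=[X_0,X_1]_\theta,\qquad \zeta_*=1-\tfrac{1+\kappa}p,\qquad \Tr=(X_0,X_1)_{\zeta_*,p},
$$
and let $Y=\gamma(H,X_{1/2})$ be the space of $\gamma$-radonifying operators. The solution norm is
$$
\|z\|_{\MR(s,t)}^p=\sup_{[s,t)}\|z\|_{\Tr}^p+\int_s^t\|z(t')\|_{X_1}^p(t'-s)^\kappa\,\dd t'.
$$
All coefficients may depend on $(t,\omega)$.

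\begin{assumption}\label{ass:eq}
\leavevmode
\begin{enumerate}[{\rm(1)}]
\item The operators $A:X_1\to X_0$ and $B:X_1\to Y$ are uniformly bounded, and $Ax$, $Bx$ are progressive for each $x\in X_1$. They have stochastic maximal regularity: for $0<s<T$ and every stopping time $\sigma\in[s,T]$, the problem
\begin{equation}\label{eq:lin}
\dd z+Az\,\dd t=f\,\dd t+(Bz+g)\,\dd W,\qquad z(s)=z_s,
\end{equation}
has a unique solution on $[s,\sigma]$ with continuous paths in $\Tr$ and finite $\MR$-norm, and
\begin{equation}\label{eq:SMR}
\E\|z\|^p_{\MR(s,\sigma)}\leq C_T\,\E\Big[\|z_s\|_{\Tr}^p+\int_s^\sigma\big(\|f\|_{X_0}^p+\|g\|_Y^p\big)(t-s)^\kappa\,\dd t\Big].
\end{equation}
Here $z_s$ is $\F_s$-measurable, $f$ and $g$ are progressive, and the right-hand side is finite.
\item The maps $F:X_1\to X_0$ and $G:X_1\to Y$ are progressive, and $F(0)$, $G(0)$ are bounded on $[0,T]\times\Omega$ for each $T$. There are $\rho_j>0$ and $\beta_j\in(\zeta_*,1)$, $1\leq j\leq m$, such that
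\begin{multline*}
\|F(x)-F(x')\|_{X_0}+\|G(x)-G(x')\|_Y\\
\lesssim\sum_j\big(1+\|x\|_{X_{\beta_j}}^{\rho_j}+\|x'\|_{X_{\beta_j}}^{\rho_j}\big)\|x-x'\|_{X_{\beta_j}}.
\end{multline*}
\item The setting is subcritical: $\zc:=\max_j\zeta_j<\zeta_*$, where $\zeta_j=1-\frac{\rho_j+1}{\rho_j}(1-\beta_j)$.
\end{enumerate}
\end{assumption}

These are the hypotheses on the equation in \cite[Theorem 3.8]{A}. It suffices to check \eqref{eq:SMR} for $z_s=0$ \cite[Proposition 3.10]{AV1}.

A \emph{local solution} $(v,\tau)$ from time $s$ solves the integrated form of \eqref{eq:SEE} on $[s,\tau_n]$ for some stopping times $\tau_n\uparrow\tau$, with continuous paths in $\Tr$ and finite $\MR(s,\tau_n)$-norm. For each $\F_s$-measurable datum in $\Tr$ there is a \emph{maximal solution}. It satisfies $\tau>s$ a.s.\ and extends every local solution with the same datum; see \cite[Theorem 4.8]{AV1} and \cite[Theorem 2.7]{A}.

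We will use the following consequence of \eqref{eq:SMR}. Suppose that $z$ solves \eqref{eq:lin} locally on $[s,\sigma)$, and that $\|f\|_{X_0}+\|g\|_Y\leq\eta\|z\|_{X_1}+\psi$ with $2^pC_T\eta^p\leq1$. Then
\begin{equation}\label{eq:absorb}
\E\|z\|_{\MR(s,\sigma)}^p\lesssim\E\Big[\|z_s\|_{\Tr}^p+\int_s^\sigma\psi(t)^p(t-s)^\kappa\,\dd t\Big].
\end{equation}
To see this, stop when the weighted integral of $\|z\|^p_{X_1}$ reaches $n$, absorb that integral into the left-hand side of \eqref{eq:SMR}, and let $n\to\infty$.

\subsection{A scale-dependent norm and a blow-up criterion}
Fix $\zeta$ as in \eqref{eq:Z}; it may lie on either side of $\zeta_*$. Write $\e=\Exc=\zeta-\zc$ and $\e_*=\zeta_*-\zc$. For a time scale $r>0$ and $x\in\Tr$, set
$$
|x|_r=\sup_{\theta>0}\frac{K(\theta,x)}{r^{-\e}\theta^\zeta+r^{-\e_*}\theta^{\zeta_*}},\qquad \n(r,x)=r^\e+|x|_r.
$$
The norm $|\cdot|_r$ is weaker than both the energy norm and the trace norm:
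\begin{equation}\label{eq:n1}
\n(r,x)\leq r^\e N(x),\qquad |x|_r\lesssim r^{\e_*}\|x\|_{\Tr}.
\end{equation}
Also, for $L\geq1$,
\begin{equation}\label{eq:n2}
\n(r,x)\leq\n(Lr,x)\leq L^{\max\{\e,\e_*\}}\n(r,x).
\end{equation}
Hence $\n$ extends continuously to $[0,\infty)\times\Tr$, with $\n(0,\cdot)=0$. The next lemma says that \eqref{eq:SEE} behaves linearly at scale $r$ as long as $\n(r,v)$ is bounded.

\begin{lemma}\label{l:growth}
Let $b=(1-\zc)/\e>1$ and $b_*=(1-\zc)/\e_*>1$. For $\eta,r>0$ and $x\in X_1$, we have on $[0,T]\times\Omega$
\begin{multline*}
\|F(x)\|_{X_0}+\|G(x)\|_Y\\
\leq\eta\|x\|_{X_1}+C_{\eta,T}\,r^{\zc-1}\min\big\{(r^\e N(x))^b,\ \n(r,x)^b+\n(r,x)^{b_*}\big\}.
\end{multline*}
\end{lemma}

\begin{proof}
Suppose that $K(\theta,x)\leq L\theta^\zeta+L_*\theta^{\zeta_*}$ for all $\theta>0$. Since also $K(\theta,x)\leq\theta\|x\|_{X_1}$,
\begin{equation}\label{eq:interp}
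\|x\|_{X_{\beta_j}}\lesssim\int_0^\infty\theta^{-\beta_j}K(\theta,x)\frac{\dd\theta}\theta\lesssim L^{1-\vartheta}\|x\|_{X_1}^\vartheta+L_*^{1-\vartheta_*}\|x\|_{X_1}^{\vartheta_*},
\end{equation}
where $\vartheta=\frac{\beta_j-\zeta}{1-\zeta}$ and $\vartheta_*=\frac{\beta_j-\zeta_*}{1-\zeta_*}$. By the definition of $\zeta_j$,
$$
(\rho_j+1)\vartheta=1-\rho_j\frac{\zeta-\zeta_j}{1-\zeta}<1,\qquad(\rho_j+1)(1-\vartheta)=\rho_j\frac{1-\zeta_j}{1-\zeta}.
$$
Young's inequality therefore gives
$$
\big(L^{1-\vartheta}\|x\|_{X_1}^\vartheta\big)^{\rho_j+1}\leq\eta\|x\|_{X_1}+C_\eta L^{(1-\zeta_j)/(\zeta-\zeta_j)},
$$
and the last exponent is at most $b$. The starred term is treated in the same way. After renaming $\eta$, we obtain
$$
\|F(x)\|_{X_0}+\|G(x)\|_Y\leq\eta\|x\|_{X_1}+C_{\eta,T}(1+L^b+L_*^{b_*}).
$$
Apply this with $(L,L_*)=(\|x\|_\xx,0)$ and with $(L,L_*)=(r^{-\e}|x|_r,r^{-\e_*}|x|_r)$, and use $\e b=\e_*b_*=1-\zc$.
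\end{proof}

The following is a variant of the blow-up criteria in \cite{AV2}. We include a proof because we use a weaker norm and assume no time regularity in \eqref{eq:SMR}. The truncation is the one used in \cite{AV1,A}.

\begin{lemma}\label{l:blowup}
Let $(v,\tau)$ be a maximal solution from time $s>0$. Almost surely on $\{\tau<\infty\}$, we have $\sup_{t\in[s,\tau)}\n(r,v(t))=\infty$ for all $r>0$.
\end{lemma}

\begin{proof}
Fix $T>s$ and $R,\lambda>0$, and put $\Gamma=\{\|v(s)\|_{\Tr}\leq R\}$. Let $\|z\|_{\Y_t}$ be the sum over $j$ of the norms of $z$ in $L^{p(\rho_j+1)}(s,t;X_{\beta_j})$ with weight $(\cdot-s)^\kappa$. Use \eqref{eq:interp} with $L=0$ and $L_*\eqsim\|x\|_{\Tr}$. Since $(\rho_j+1)\vartheta_*<1$, the inequalities of H\"older and Young give
\begin{equation}\label{eq:Y}
\|z\|_{\Y_t}\leq\eta\|z\|_{\MR(s,t)}+C_\eta\|z\|_{L^p(s,t;\Tr)}\qquad(\eta>0,\ t\leq T).
\end{equation}

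Let $\phi_z(t)=\min\{1,(2-\|z\|_{\Y_t}/\lambda)_+\}$. The map $z\mapsto\phi_zF(z)$ is Lipschitz from $\Y_t$ to the weighted space $L^p(s,t;X_0)$, with a constant depending on $\lambda$. Indeed, suppose that the $\Y$-norm of $z$ reaches $2\lambda$ no later than that of $z'$, and write the difference as
$$
\phi_z\big(F(z)-F(z')\big)+(\phi_z-\phi_{z'})F(z').
$$
Both norms are at most $2\lambda$ where the first term is nonzero, and the norm of $z'$ is at most $2\lambda$ where the second is nonzero. H\"older's inequality gives the claim. The same holds for $G$.

Let $\Pi z$ solve \eqref{eq:lin} with datum $\one_\Gamma v(s)$, $f=\phi_zF(z)$ and $g=\phi_zG(z)$. Put $\Phi_z(t)=\E\|z\|_{\MR(s,t)}^p$. By \eqref{eq:SMR} and \eqref{eq:Y},
$$
\Phi_{\Pi z-\Pi z'}(t)\leq\tfrac14\Phi_{z-z'}(t)+C_\lambda\int_s^t\Phi_{z-z'}(t')\,\dd t'.
$$
Thus $\Pi$ is a contraction for the norm $(\sup_{t\leq T}\exp(-4C_\lambda t)\Phi_z(t))^{1/p}$. On $\Gamma$, its fixed point solves \eqref{eq:SEE} until its $\Y$-norm reaches $\lambda$. By maximality, $\|v\|_{\Y_\tau}\geq\lambda$ on $\Gamma\cap\{\tau<T\}$. As $\lambda$ is arbitrary, \eqref{eq:Y} shows that $\|v\|_{\MR(s,\tau)}=\infty$ a.s.\ on this event.

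Now let $\sigma$ be the minimum of $\tau$, $T$ and the first time at which $\n(1,v)\geq R$. Lemma \ref{l:growth} and \eqref{eq:absorb} give $\|v\|_{\MR(s,\sigma)}<\infty$ a.s.\ on $\Gamma$. Hence $\sigma<\tau$ a.s.\ on $\Gamma\cap\{\tau<T\}$. Let $R,T\to\infty$ and use \eqref{eq:n2}.
\end{proof}

\section{Pathwise singular times for SPDEs and their size}
Assumption \ref{ass:eq} is in force in this section and the next.

\subsection{Regular and singular times}
As in \cite[Assumption 3.6]{A}, the process $u$ is linked to the equation only through the following property.

\begin{assumption}[Weak-strong uniqueness from almost every time]\label{ass:ws}
The process $u:[0,\infty)\times\Omega\to X_0$ is progressive. There is a set $\mathcal I\subseteq(0,\infty)$ of full measure such that, for $s\in\mathcal I$, we have $u(s)\in L^0_{\F_s}(\Omega;\Tr)$ and $u=v^s$ a.e.\ on $[s,\tau^s)\times\Omega$. Here $(v^s,\tau^s)$ is the maximal solution with datum $u(s)$ at time $s$.
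\end{assumption}

\begin{definition}
A time $t>0$ is \emph{regular} for the path $u(\cdot,\omega)$ if, on some open interval $I\ni t$, the path agrees a.e.\ with an element of $L^p(I;X_1)\cap C(I;\Tr)$. The remaining times in $[0,\infty)$ form the closed set $\Sg(\omega)$.
\end{definition}

We recall the annealed notion from \cite[Definitions 3.2 and 3.3]{A}. A time $t>0$ is \emph{$\varepsilon$-regular} if there are $s<t$ and a stopping time $\tau\geq s$ such that $\P(\tau>t)>1-\varepsilon$ and, up to a null set of times, $u\in L^p_{\rm loc}((s,\tau);X_1)\cap C((s,\tau);\Tr)$ a.s. The remaining times form the closed set $\si^\varepsilon$, and $\si=\bigcup_{\varepsilon\in(0,1)}\si^\varepsilon$.

\begin{lemma}\label{l:structure}
Let Assumption \ref{ass:ws} hold.
\begin{enumerate}[{\rm(1)}]
\item For each $s\in\mathcal I$, we have $\tau^s=\inf(\Sg\cap(s,\infty))$ a.s.
\item The process $\alpha_\Sg$ is progressive up to indistinguishability, and $|\Sg|=0$ a.s.
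\item The identities \eqref{eq:annealed} hold.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Almost surely, all times in $(s,\tau^s)$ are regular. If $\tau^s$ were finite and regular, then $v^s$ would be bounded in $\Tr$ on $[s,\tau^s)$. This is excluded by Lemma \ref{l:blowup} and \eqref{eq:n1}.

(2) Let $\mathcal D\subseteq\mathcal I$ be countable and dense. By (1), a.s.\ for all $t\geq0$,
$$
\alpha_\Sg(t)=\sup_{s\in\mathcal D}(t-s)\one_{\{s<t<\tau^s\}},\qquad \tau(t):=\inf(\Sg\cap(t,\infty))=\inf_{s\in\mathcal D,\,s>t}\tau^s.
$$
So $\alpha_\Sg$ is progressive and $\tau(\cdot)$ is jointly measurable. By (1) and Fubini's theorem, a.s.\ we have $\tau(t)>t$ for a.e.\ $t$. A point of $\Sg$ with this property is the left endpoint of a gap, and there are only countably many gaps. Hence $|\Sg|=0$.

(3) If $t$ is $\varepsilon$-regular, then $\P(t\notin\Sg)>1-\varepsilon$. Conversely, (1) gives $\P(\tau^s>t)\uparrow\P(t\notin\Sg)$ as $s\uparrow t$ in $\mathcal D$. If the limit exceeds $1-\varepsilon$, some pair $(s,\tau^s)$ shows that $t$ is $\varepsilon$-regular.
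\end{proof}

\subsection{The pathwise Leray inequality}
Our main estimate needs no integrability assumption on $u$.

\begin{theorem}\label{t:main}
Let Assumptions \ref{ass:eq} and \ref{ass:ws} hold, and let $\xx$ be as in \eqref{eq:Z}.
\begin{enumerate}[{\rm(1)}]
\item Let $0<\ell<1/\Exc$, $d=1-\ell\,\Exc$ and $T<\infty$. There is a constant $C$, independent of $u$, such that for all $\lambda\geq0$,
$$
\P\Big(\mathsf L_d(\Sg,T)>C\int_0^T\|u\|_\xx^\ell\,\dd t+\lambda\Big)\leq C\exp(-\lambda/C).
$$
\item Almost surely, $\int_s^t\|u\|_\xx^{1/\Exc}\,\dd t'=\infty$ whenever $0\leq s<t$ and $t\in\Sg$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{s:proof}.

\begin{corollary}\label{c:main}
Assume in addition that $u\in L^\ell_{\rm loc}([0,\infty);\xx)$ a.s.\ for some $\ell>0$, and let $d=1-\ell\,\Exc$. If $d\leq0$, then $\Sg=\{0\}$ a.s. If $d>0$, then $\Sg\in\Ler_d$ a.s., and $\si^\varepsilon\in\Ler_d$ for each $\varepsilon\in(0,1)$. In that case $\M^d(\Sg)=0$ a.s., $\M^d(\si^\varepsilon)=0$, and $\si$ is Hausdorff null for the gauge $r^d\log(1/r)$.
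\end{corollary}

\begin{proof}
The claims on $\Sg$ follow from Theorem \ref{t:main} and Lemma \ref{l:gaps}. Let $d>0$ and $E=\si^\varepsilon$. Choose $R$ such that $\Gamma=\{\mathsf L_d(\Sg,T)\leq R\}$ has probability at least $1-\varepsilon/2$. For each $t$, the point $t-\alpha_E(t)$ lies in $E$. By \eqref{eq:annealed},
$$
\P\big(\Gamma\cap\{\alpha_\Sg(t)\leq\alpha_E(t)\}\big)\geq\varepsilon/2.
$$
Integrating in $t$ gives $\frac\varepsilon2\mathsf L_d(E,T)\leq\E[\one_\Gamma\mathsf L_d(\Sg,T)]\leq R$. So $E\in\Ler_d$. The rest follows from Lemma \ref{l:gaps} and $\si=\bigcup_{k\geq2}\si^{1/k}$.
\end{proof}

\begin{remark}\label{r:compare}
The excess in \cite[Theorem 3.8]{A} is
$$
\Big(\min_j\frac{\rho_j}{\rho_j+1}(\zeta_*-\zeta_j)\Big)\Big(1+\frac1{\max_j\rho_j}\Big)\leq\zeta_*-\zc.
$$
That theorem thus follows from Corollary \ref{c:main} with $\zeta=\zeta_*$. The inequality can be strict when $m\geq2$. The value $\zeta_*-\zc$ is obtained in \cite[Remark 3.9]{A} under a decomposition hypothesis on $F$ and $G$, which we do not need.
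\end{remark}

\section{$\varepsilon$-regularity in time and proof of Theorem \ref{t:main}}\label{s:proof}
The main step is the following estimate. It does not involve the size of the initial datum.

\begin{proposition}[$\varepsilon$-regularity in time]\label{p:eps}
For all $T,\ell,\delta>0$ there is $\varepsilon>0$ with the following property. If $s,h\in(0,T]$, $(v,\tau)$ is a maximal solution from time $s$, and $\Gamma\in\F_s$, then
$$
\P\Big(\Gamma\cap\Big\{h\leq\tau-s\leq6h,\ \int_s^\tau\min\{1,h^\e N(v)\}^\ell\,\dd t\leq\varepsilon h\Big\}\Big)\leq\delta\,\P(\Gamma).
$$
\end{proposition}

We deduce Theorem \ref{t:main}(1) from it in Subsection \ref{ss:p1} and prove it in Subsection \ref{ss:peps}. Subsection \ref{ss:p2} treats Theorem \ref{t:main}(2).

One elementary fact is used twice. For a bounded interval $I$ with endpoints $t_-<t_+$, call $I'=(t_-+\frac14|I|,t_-+\frac12|I|)$ its \emph{second quarter}. Then
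\begin{equation}\label{eq:quarter}
t\in I',\quad h\leq t-t_-<2h\quad\Longrightarrow\quad h<t_+-t<6h,\quad 2h<|I|<8h.
\end{equation}

\subsection{Proof of Theorem \ref{t:main}(1)}\label{ss:p1}
Let $\varepsilon$ be given by Proposition \ref{p:eps} for $\delta=d/8$. Write $\alpha=\alpha_\Sg$ and $N=N(u)$. For $\eta\in(0,1)$, put $\varphi(y)=\max\{y,\eta\}^{d-1}$ and
$$
\Lambda_t=\int_0^t\varphi(\alpha)\,\dd t',\qquad\mathcal E_t=\int_0^t\min\{N^\ell,\eta^{d-1}\}\,\dd t'.
$$
These processes are adapted, continuous and bounded on $[0,T]\times\Omega$. The constants below do not depend on $\eta$.

\smallskip
\emph{Step 1: Cheap gaps are unlikely.} Call a bounded gap $I$ of $\Sg$ \emph{cheap} if
$$
\int_I\min\{1,|I|^\e N\}^\ell\,\dd t\leq\varepsilon|I|/8.
$$
Let $\mathcal B_t$ be the event that $t$ lies in the second quarter of a cheap gap. We claim that
\begin{equation}\label{eq:Bt}
\P(\mathcal B_t\mid\F_t)\leq d/8\qquad\text{for }t\in\mathcal I\cap(0,T].
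\end{equation}
Let $\Gamma\in\F_t$. For $h\in2^{\mathbb Z}\cap(0,T]$, put $\Gamma_h=\Gamma\cap\{h\leq\alpha(t)<2h\}\in\F_t$. On $\Gamma_h\cap\mathcal B_t$, the right endpoint of the gap is a.s.\ $\tau^t$, by Lemma \ref{l:structure}. By \eqref{eq:quarter}, the event in Proposition \ref{p:eps} then occurs for $(v^t,\tau^t)$. Hence $\P(\Gamma_h\cap\mathcal B_t)\leq\frac d8\P(\Gamma_h)$. Summing over $h$ proves \eqref{eq:Bt}.

\smallskip
\emph{Step 2: There is $C_0\geq1$ such that, for all stopping times $\sigma\leq\sigma'\leq T$,}
\begin{equation}\label{eq:cond}
\E[\Lambda_{\sigma'}-\Lambda_\sigma\mid\F_\sigma]\leq C_0+C_0\,\E[\mathcal E_{\sigma'}-\mathcal E_\sigma\mid\F_\sigma].
\end{equation}
Since $y^{1-d}\varphi(y)$ is nondecreasing, every bounded gap satisfies $d\int_I\varphi(\alpha)\,\dd t\leq|I|\varphi(|I|)$. If $I$ is cheap, then the monotonicity of $\varphi$ gives
$$
|I|\varphi(|I|)\leq4\int_I\one_{\mathcal B_t}\varphi(\alpha(t))\,\dd t.
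$$
If $I$ is not cheap, then the bound $\varphi(|I|)\leq\min\{\eta^{d-1},|I|^{-\ell\e}\}$ gives
$$
|I|\varphi(|I|)\leq\frac8\varepsilon\int_I\min\{N^\ell,\eta^{d-1}\}\,\dd t.
$$
Up to a null set, $(\sigma,\sigma')$ consists of whole gaps and at most two pieces of gaps. Each piece contributes at most $T^d/d$ to $\Lambda$. Therefore
$$
d(\Lambda_{\sigma'}-\Lambda_\sigma)\leq2T^d+\frac8\varepsilon(\mathcal E_{\sigma'}-\mathcal E_\sigma)+4\int_\sigma^{\sigma'}\one_{\mathcal B_t}\varphi(\alpha(t))\,\dd t.
$$
Multiply by $\one_\Gamma$, where $\Gamma\in\F_\sigma$, and take expectations. The variable $\one_\Gamma\one_{\{\sigma\leq t<\sigma'\}}\varphi(\alpha(t))$ is $\F_t$-measurable. By \eqref{eq:Bt}, the last term contributes at most $\frac d2\E[\one_\Gamma(\Lambda_{\sigma'}-\Lambda_\sigma)]$. This is finite, so it can be absorbed, and \eqref{eq:cond} follows.

\smallskip
\emph{Step 3: Exponential tails.} Let $\varrho_n=T\wedge\inf\{t:\Lambda_t+\mathcal E_t\geq4C_0n\}$. By \eqref{eq:cond},
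$$
Z_n=\Lambda_{\varrho_n}-C_0\mathcal E_{\varrho_n}-C_0n
$$
is a supermartingale. It starts at $0$ and its increments are bounded by $9C_0^2$. The Azuma-Hoeffding inequality \cite{Az} gives $\P(Z_n\geq C_0n)\leq\exp(-cn)$, with $c=c(C_0)>0$.

Let $\lambda\geq12C_0$ and suppose that $\Lambda_T>(4C_0+3)\mathcal E_T+\lambda$. Put $n=\lceil(\Lambda_T+\mathcal E_T)/(4C_0)\rceil$. Then $n\geq\lambda/(4C_0)$, $\varrho_n=T$, and
$$
Z_n\geq\tfrac34(\Lambda_T+\mathcal E_T)+\tfrac\lambda4-C_0n\geq3C_0(n-1)+3C_0-C_0n\geq C_0n.
$$
Consequently,
$$
\P\big(\Lambda_T>(4C_0+3)\mathcal E_T+\lambda\big)\leq\sum_{n\geq\lambda/(4C_0)}\exp(-cn).
$$
Finally, $\mathcal E_T\leq2^\ell(T+\int_0^T\|u\|_\xx^\ell\,\dd t)$, and $d\Lambda_T\uparrow\mathsf L_d(\Sg,T)$ as $\eta\downarrow0$. Adjusting the constants gives the assertion. \qed

\subsection{Proof of Proposition \ref{p:eps}}\label{ss:peps}
We first show that, in the linear regime, an average of $\n$ controls its later supremum.

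\begin{lemma}\label{l:local}
Let $(v,\tau)$ be a maximal solution from time $s>0$. Let $t>s$ and $r>0$ satisfy $t+6r\leq T$, and let $\sigma\in[t,t+6r]$ be a stopping time. Suppose that, on $\{\sigma>t\}$, we have $\sigma<\tau$ and $\n(r,v)\leq2$ on $[t,\sigma]$. Then, with $\sup\emptyset=0$,
$$
\E\sup_{t+r\leq t'\leq\sigma}\n(r,v(t'))^p\lesssim\frac1r\,\E\int_t^\sigma\n(r,v)^p\,\dd t'.
$$
\end{lemma}

\begin{proof}
All processes are set to zero outside $\{\sigma>t\}\in\F_t$. Write $\n=\n(r,v)$ and $Q=(\frac1r\int_t^\sigma\n^p\,\dd t')^{1/p}$. Approximate $v$ uniformly in $X_0$ by a countably valued progressive process, and decompose each of its values almost optimally. This gives a progressive decomposition $v=v_0+v_1$ with
\begin{equation}\label{eq:split}
\|v_0\|_{X_0}+r\|v_1\|_{X_1}\leq K(r,v)+2r^\zeta\leq2r^{\zc}\n.
\end{equation}
For $\theta\leq r$, we have $K(\theta,v_1)\leq\theta\|v_1\|_{X_1}\leq2r^{-\e}\theta^\zeta\n$. For $\theta\geq r$, we have $K(\theta,v_1)\leq K(\theta,v)+\|v_0\|_{X_0}\leq K(\theta,v)+2r^{-\e}\theta^\zeta\n$. Hence $|v_1|_r\leq3\n$.

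For $t'\in[t,\sigma]$, put
$$
\chi(t')=\min\Big\{1,\frac{t'-t}r\Big\},\qquad y(t')=\int_t^{t'}\chi'v_1\,\dd t'',\qquad z=\chi v-y.
$$
The bounds on $v_1$ and H\"older's inequality give
\begin{equation}\label{eq:y}
r^{1-\zc}\|y\|_{X_1}+|y|_r\lesssim Q\quad\text{on }[t,\sigma].
\end{equation}
The process $z$ solves \eqref{eq:lin} from time $t$, with zero datum and
$$
f=\chi F(v)+\chi'v_0-Ay,\qquad g=\chi G(v)+By.
$$
Note that $\chi\|v\|_{X_1}\leq\|z\|_{X_1}+\|y\|_{X_1}$, and that $\n^b+\n^{b_*}\lesssim\n$ because $\n\leq2$. So Lemma \ref{l:growth}, \eqref{eq:split} and \eqref{eq:y} yield
$$
\|f\|_{X_0}+\|g\|_Y\leq\eta\|z\|_{X_1}+C_\eta r^{\zc-1}(\n+Q).
$$
By \eqref{eq:absorb},
$$
\E\sup_{[t,\sigma]}\|z\|_{\Tr}^p\lesssim r^{1+\kappa+p(\zc-1)}\E Q^p=r^{-p\e_*}\E Q^p.
$$
By \eqref{eq:n1}, this implies $\E\sup_{[t,\sigma]}|z|_r^p\lesssim\E Q^p$. If $\sigma\geq t+r$, then $r^\e\leq Q$, and $v=z+y$ on $[t+r,\sigma]$. The claim now follows from \eqref{eq:y}.
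\end{proof}

\begin{proof}[Proof of Proposition \ref{p:eps}]
For every $\eta>0$ and $x\in[0,1]$, we have $x^p\leq\eta+C_\eta x^\ell$. So it suffices to treat $\ell=p$. Let $\varepsilon\leq1/4$, and let $\mathcal V\subseteq\Gamma$ be the event in the statement. We show that $\P(\mathcal V)\lesssim\sqrt\varepsilon\,\P(\Gamma)$.

\smallskip
\emph{Step 1: A partition of the lifespan.} Define stopping times by $\varrho_0=s$ and
$$
\varrho_{k+1}=\inf\{t\in[\varrho_k,\tau):\n(t-\varrho_k,v(t))\geq1\}.
$$
The continuity of $\n$ gives $\varrho_{k+1}>\varrho_k$. Moreover, $\varrho_{k+1}<\tau$. This follows from Lemma \ref{l:blowup} and \eqref{eq:n2} if $\tau<\infty$, and from $\n(1,\cdot)\geq1$ if $\tau=\infty$. Thus the intervals $J_k=[\varrho_k,\varrho_{k+1})$ satisfy
\begin{equation}\label{eq:end}
\n(|J_k|,v(\varrho_{k+1}))=1.
\end{equation}
As $\n(0,\cdot)=0$, the $\varrho_k$ cannot accumulate before $\tau$. So the $J_k$ partition $[s,\tau)$.

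Call $J_k$ \emph{quiet} if $|J_k|\leq6h$ and $\int_{J_k}\min\{1,h^\e N(v)\}^p\,\dd t\leq\sqrt\varepsilon\,|J_k|$. Let $\mathcal C_t$ be the event that $t$ lies in the second quarter of a quiet interval. On $\mathcal V$, the intervals that are not quiet have total length at most $\sqrt\varepsilon\,h\leq h/2$. Hence
\begin{equation}\label{eq:many}
\int_s^{s+6h}\one_{\mathcal C_t}\,\dd t\geq h/8\quad\text{on }\mathcal V.
\end{equation}

\emph{Step 2: $\P(\Gamma\cap\mathcal C_t)\lesssim\sqrt\varepsilon\,\P(\Gamma)$ for $t\in(s,s+6h)$.} For $r\in2^{\mathbb Z}\cap(0,3h]$, let $\Gamma_r$ be the part of $\Gamma$ on which $t\in J_k$ and $r\leq t-\varrho_k<2r$ for some $k$. These events are disjoint, belong to $\F_t$, and cover $\Gamma\cap\mathcal C_t$. On $\Gamma_r$, the definition of $\varrho_{k+1}$ and \eqref{eq:n2} give
\begin{equation}\label{eq:below}
\n(r,v)\leq1\quad\text{on }[t,\varrho_{k+1}].
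\end{equation}
Put $\varepsilon'=8\cdot3^{p\e}\sqrt\varepsilon$. On $\Gamma_r$, let $\sigma$ be the first $t'\geq t$ at which
$$
\n(r,v(t'))=2,\quad\text{or}\quad\int_t^{t'}\n(r,v)^p\,\dd t''=\varepsilon'r,\quad\text{or}\quad t'=t+6r.
$$
Set $\sigma=t$ elsewhere. By Lemma \ref{l:blowup}, $\sigma<\tau$ on $\Gamma_r$. Lemma \ref{l:local}, with time horizon $25T$, gives
\begin{equation}\label{eq:small}
\E\sup_{t+r\leq t'\leq\sigma}\n(r,v(t'))^p\lesssim\varepsilon'\,\P(\Gamma_r).
\end{equation}

On $\Gamma_r\cap\mathcal C_t$, \eqref{eq:quarter} gives $r<\varrho_{k+1}-t<6r$ and $|J_k|<8r$. By \eqref{eq:n1} and \eqref{eq:below}, $\n(r,v)\leq3^\e\min\{1,h^\e N(v)\}$ on $[t,\varrho_{k+1}]$. Since $J_k$ is quiet, $\int_t^{\varrho_{k+1}}\n(r,v)^p\,\dd t'\leq\varepsilon'r$. The integrand is strictly positive, so $t+r<\varrho_{k+1}\leq\sigma$. On the other hand, \eqref{eq:end} and \eqref{eq:n2} give
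$$
\n(r,v(\varrho_{k+1}))\geq8^{-\max\{\e,\e_*\}}.
$$
Thus \eqref{eq:small} implies $\P(\Gamma_r\cap\mathcal C_t)\lesssim\sqrt\varepsilon\,\P(\Gamma_r)$. Summing over $r$ proves Step 2.

\smallskip
Integrating Step 2 in $t$ and using \eqref{eq:many}, we obtain $\P(\mathcal V)\lesssim\sqrt\varepsilon\,\P(\Gamma)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(2)}\label{ss:p2}
By Lemma \ref{l:structure}(1), applied on a countable dense subset of $\mathcal I$, it suffices to prove the following: every maximal solution $(v,\tau)$ from a time $s>0$ satisfies $\int_s^\tau N(v)^{1/\e}\,\dd t=\infty$ a.s.\ on $\{\tau<\infty\}$.

Fix $s<s'<T$ and $R>0$. Put $\Gamma=\{\|v(s)\|_{\Tr}\leq R\}$ and
$$
\mathcal V=\Gamma\cap\Big\{s'<\tau<T,\ \int_s^\tau N(v)^{1/\e}\,\dd t<\infty\Big\}.
$$
We show that $\P(\mathcal V)=0$. The constants may now depend on $s'-s$ and $R$. Note that
\begin{equation}\label{eq:k}
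k:=p(1-\zc)=pb\,\e=p\e_*+1+\kappa>1.
\end{equation}

Let $0<\varepsilon\leq2^{-bp-1}$, and let $h\leq1$ be so small that $\n(h,v(s))<1$ on $\Gamma$. Write $\psi_h=\min\{1,h^\e N(v)\}^b$. On $\Gamma$, let $\sigma$ be the first $t\geq s$ at which $\n(h,v(t))=1$, or $\int_s^t\psi_h^p\,\dd t'=\varepsilon h$, or $t=T$. Set $\sigma=s$ elsewhere. Then $\sigma<\tau$ by Lemma \ref{l:blowup}. Define
$$
D=\one_{[s,\sigma)}\big(\|v\|_{X_1}+\|F(v)\|_{X_0}+\|G(v)\|_Y\big).
$$
On $[s,\sigma)$, Lemma \ref{l:growth} bounds the nonlinearities by $\eta\|v\|_{X_1}+C_\eta h^{\zc-1}\psi_h$. The weight is bounded below on $[s',T]$, so \eqref{eq:absorb} gives
\begin{equation}\label{eq:D}
\E\int_{s'}^TD^p\,\dd t\lesssim1+\varepsilon h^{1-k}.
\end{equation}

For a.e.\ $t\in(s',T)$, the process $z^t=\one_{\{t<\sigma\}}(v-v(t))$ solves \eqref{eq:lin} on $I_t=[t,(\sigma\vee t)\wedge(t+h)]$. Its datum is zero, and on $\{t<\sigma\}$ the forcing terms are $f=F(v)-Av(t)$ and $g=G(v)+Bv(t)$. By \eqref{eq:SMR} and \eqref{eq:n1},
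$$
\E\sup_{I_t}|z^t|_h^p\lesssim h^{p\e_*+\kappa}\,\E\int_t^{t+h}\big(D(t)^p+D(t')^p\big)\,\dd t'.
$$
Integrating in $t$, and using \eqref{eq:k} and \eqref{eq:D}, we get
\begin{equation}\label{eq:incr}
\E\int_{s'}^T\sup_{I_t}|z^t|_h^p\,\dd t\lesssim h^k+\varepsilon h.
\end{equation}

Let $\mathcal V_h=\{\sigma>s'+h,\ \n(h,v(\sigma))=1\}$. The set of $t\in(s,\sigma)$ with $h^\e N(v(t))>1/2$ has measure at most $2^{bp}\varepsilon h\leq h/2$. So on $\mathcal V_h$, at least half of the times $t\in(\sigma-h,\sigma)$ satisfy $\n(h,v(t))\leq1/2$, and hence $|z^t(\sigma)|_h\geq1/2$. By \eqref{eq:incr},
$$
\P(\mathcal V_h)\lesssim h^{k-1}+\varepsilon.
$$

By \eqref{eq:k}, we have $h^{-1}\psi_h^p\leq N(v)^{1/\e}$, and $h^{-1}\psi_h^p\to0$ a.e.\ as $h\downarrow0$. On $\mathcal V$, dominated convergence gives $h^{-1}\int_s^\tau\psi_h^p\,\dd t\to0$. Moreover, $\n(h,v)\to0$ locally uniformly on $[s,\tau)$. Therefore almost every point of $\mathcal V$ lies in $\mathcal V_h$ for all small $h$. Fatou's lemma gives $\P(\mathcal V)\lesssim\varepsilon$, and $\varepsilon$ is arbitrarily small. \qed

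\section{Pathwise singular times of stochastic 3D Navier-Stokes equations}

\subsection{Leray-Hopf solutions and statement of the result}
The coefficients and the set $\Sg$ are as in Subsection \ref{ss:intro_NS}. The letters $\mathbb L$, $\mathbb H$, $\mathbb B$ denote the divergence-free Lebesgue, Bessel potential and Besov spaces on $\T^3$. Put $\mathcal T_nv=\mathbb P[(\sigma_n\cdot\nabla)v+\mu_nv]$. The It\^o form of \eqref{eq:NS} is \eqref{eq:SEE} with
$$
A=-\Delta-\tfrac12\textstyle\sum_n\mathcal T_n^2,\qquad B=(\mathcal T_n)_n,\qquad F(v)=-\mathbb P\nabla\cdot(v\otimes v),\qquad G=0.
$$

Following \cite[Definition 5.2]{A}, an \emph{annealed strong Leray-Hopf solution} is a progressive weak solution of this equation with weakly continuous paths in $\mathbb L^2$, for which there are events $\Omega_k\uparrow\Omega$ in $\F_0$ with two properties. First, the norm of $\one_{\Omega_k}u$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ has a finite second moment for all $k$ and $T$. Second, for a.e.\ $s$, all $k$, and all bounded stopping times $\tau\geq s$,
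\begin{multline}\label{eq:energy}
\E\,\one_{\Omega_k}\Big[\|u(\tau)\|_{L^2}^2+2\int_s^\tau\|\nabla u\|_{L^2}^2\,\dd t\Big]\\
\leq\E\,\one_{\Omega_k}\Big[\|u(s)\|_{L^2}^2+\sum_n\int_s^\tau\big(\mathcal T_nu,(\mu_n+\mu_n^\top)u\big)_{L^2}\,\dd t\Big].
\end{multline}
Such solutions exist for every initial law on $\mathbb L^2$ \cite[Proposition 5.3]{A}.

\begin{theorem}\label{t:NS}
Let $u$ be an annealed strong Leray-Hopf solution to \eqref{eq:NS}. Let $q\in[2,\infty)$ and $\nu\in\R$ satisfy $0<\nu+\frac3q<1$. Then Theorem \ref{t:main} and Corollary \ref{c:main} hold for $\Sg$ with
$$
\xx=B^{-\nu}_{q,\infty}(\T^3;\R^3),\qquad\Exc=\tfrac12\big(1-\nu-\tfrac3q\big).
$$
In particular, $\Sg\in\Ler_{1/2}$ a.s., and for each $T$ there is $C$, independent of $u$, such that
$$
\P\Big(\mathsf L_{1/2}(\Sg,T)>C\int_0^T\|u\|_{H^1}^2\,\dd t+\lambda\Big)\leq C\exp(-\lambda/C)\qquad(\lambda\geq0).
$$
\end{theorem}

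\subsection{Proof of Theorem \ref{t:NS}}
For $q\geq4$, let $\mathbb X_q$ be the setting
$$
X_0=\mathbb H^{-1,q},\qquad X_1=\mathbb H^{1,q},\qquad p=4,\qquad\kappa=1-2/q.
$$
Then $\zeta_*=\frac12+\frac1{2q}$ and $\Tr=\mathbb B^{1/q}_{q,4}$. We use three known results.
\begin{enumerate}[(a)]
\item The pair $(A,B)$ has stochastic maximal regularity in $\mathbb X_q$. This is Step 1 in the proof of \cite[Theorem 5.5]{A}, which is based on \cite[Theorem 3.2]{AVNS}.
\item If \eqref{eq:energy} holds from time $s$ and $u(s)\in L^3$ a.s., then $u$ coincides with every local solution with datum $u(s)$ whose paths lie in $C([s,\tau);L^3)\cap L^2_{\rm loc}([s,\tau);H^1)$ \cite[Proposition 5.9]{A}.
\item Locally on $(s,\tau)$, maximal solutions in $\mathbb X_4$ are H\"older continuous of every order below $1/2$ in time and below $1+\gamma$ in space. See \cite[Theorems 2.4 and 2.7]{AVNS} and Step 3 in the proof of \cite[Theorem 5.5]{A}.
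\end{enumerate}

Since $H^{3/(2q),q}\embed L^{2q}$, the map $F$ satisfies Assumption \ref{ass:eq}(2) with $m=1$, $\rho_1=1$ and $\beta_1=\frac12+\frac3{4q}>\zeta_*$. Thus $\zc=\frac3{2q}<\zeta_*$, and Assumption \ref{ass:eq} holds by (a). As $\kappa<\frac p2-1$, solutions in $\mathbb X_q$ have the path regularity required in (b).

Let $\Sg^q$ be the singular set of $u$ in $\mathbb X_q$. Since $H^1\embed B^{1/4}_{4,4}$, (b) gives Assumption \ref{ass:ws} in $\mathbb X_4$. By (c) and Lemma \ref{l:structure}, a.s.\ $\Sg\subseteq\Sg^4$ and $|\Sg^4|=0$. By Fubini's theorem, for a.e.\ $s$ we then have $u(s)\in\mathbb H^{1,q}$ a.s. So (b) gives Assumption \ref{ass:ws} in every $\mathbb X_q$.

The definitions give $\Sg^q\subseteq\Sg$. Near a time outside $\Sg^q$, the path is essentially bounded in $L^4\embed B^0_{4,\infty}$. Theorem \ref{t:main}(2), applied in $\mathbb X_4$ with $\zeta=1/2$, shows that such a time lies outside $\Sg^4$. Hence $\Sg^q=\Sg$ a.s.

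By Besov embedding, we may increase $q$ while keeping $\nu+3/q$ fixed. So we may assume that $q\geq4$ and $\nu\geq0$. Then $\zeta=(1-\nu)/2$ satisfies \eqref{eq:Z} in $\mathbb X_q$, and
$$
(X_0,X_1)_{\zeta,\infty}=\mathbb B^{-\nu}_{q,\infty},\qquad\zeta-\zc=\tfrac12\big(1-\nu-\tfrac3q\big).
$$
This proves the first assertion. For the second, take $q=6$, $\nu=0$ and $\ell=2$, and use $H^1\embed B^0_{6,\infty}$. \qed

\begin{remark}[The case $q=\infty$]
Suppose that $u\in L^\ell_{\rm loc}([0,\infty);B^{-\nu}_{\infty,\infty})$ a.s.\ for some $\nu\in[0,1)$. Letting $q\to\infty$ shows that the Minkowski dimension of $\Sg$ is a.s.\ at most $\max\{0,1-\ell(1-\nu)/2\}$. We do not prove summability at this limiting exponent.
\end{remark}

\begin{remark}[The annealed Minkowski question for the NSEs]\label{r:dichotomy}
Let the coefficients be independent of time, and suppose that some solution has a positive time $t_*\in\si$. Adjoin an independent random variable $\theta$ with values in a countable dense subset of $(0,t_*)$, each value having positive probability. Then $u(\theta+\cdot)$ is an annealed strong Leray-Hopf solution for the shifted noise and filtration. By \eqref{eq:annealed}, its set $\si$ is dense in $(0,t_*)$. Hence $\si$ has Minkowski dimension at most $1/2$ for all solutions if and only if $\si=\{0\}$ for all solutions.
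\end{remark}

\section{Optimality}

\subsection{Prescribed singular times}
We call a random closed set $E$ \emph{$\F_0$-measurable} if $\operatorname{dist}(t,E)$ is $\F_0$-measurable for each $t$. Any law of a random closed set can be realized in this way. In the examples below, the values of $u$ at singular times play no role, and we set them to zero when a $\xx$-valued process is required.

\begin{theorem}\label{t:converse}
Let $p,\kappa,\rho,\beta$ be any parameters allowed in Assumption \ref{ass:eq} with $m=1$. Let $\zeta$ satisfy \eqref{eq:Z}, let $0<\ell<1/\Exc$, and put $d=1-\ell\,\Exc$.
\begin{enumerate}[{\rm(1)}]
\item Let $E$ be an $\F_0$-measurable random element of $\Ler_d$. There are an equation with these parameters and a process $u$ that satisfy Assumptions \ref{ass:eq} and \ref{ass:ws}, such that a.s.\ $\Sg=E$ and
\begin{equation}\label{eq:conv}
\int_0^T\|u\|^\ell_{(X_0,X_1)_{\zeta,1}}\,\dd t\lesssim T+\mathsf L_d(E,T+1)\qquad\text{for all }T.
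\end{equation}
\item Every countable union of sets in $\Ler_d$ equals $\si$ for such a process. The left-hand side of \eqref{eq:conv} can then be taken to have finite expectation.
\end{enumerate}
\end{theorem}

For $\zeta=\zeta_*$ and $\ell\geq1$, the processes in (2) satisfy all hypotheses of \cite[Theorem 3.8]{A}.

\begin{proof}
(1) Let $\delta(t)=\min\{1,\operatorname{dist}(t,E)\}$. This function is $1$-Lipschitz, and integration over the gaps gives
\begin{equation}\label{eq:delta}
\int_0^T\delta^{d-1}\,\dd t\leq T+\tfrac2d\mathsf L_d(E,T+1).
\end{equation}
Let $X_0=L^2((1,\infty),\dd\lambda/\lambda)$, let $A$ be multiplication by $\lambda$ with domain $X_1$, and let $B=G=0$. As $A$ is positive and self-adjoint, stochastic maximal regularity holds; see \cite{NVW} and \cite[Section 3]{AVs}. Fix a nonzero $\phi\in C_c^\infty(1,2)$, and put
$$
u(t)(\lambda)=\delta(t)^{\zc}\phi(\delta(t)\lambda)\qquad(t\notin E).
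$$
Then $K(\theta,u)\eqsim\delta^{\zc}\min\{1,\theta/\delta\}$. So every real or complex interpolation norm of $u$ with parameter $\vartheta$ is comparable to $\delta^{\zc-\vartheta}$. Together with \eqref{eq:delta}, this gives \eqref{eq:conv}.

Since $(\rho+1)(\beta-\zc)=1-\zc$,
$$
\|\partial_tu+Au\|_{X_0}\lesssim\delta^{\zc-1}\eqsim\|u\|_{X_\beta}^{\rho+1}\quad\text{a.e.}
$$
Hence $\mathfrak b=(\partial_tu+Au)/\|u\|_{X_\beta}^{\rho+1}$, extended by zero, is a bounded progressive process in $X_0$. The map $F(t,x)=\|x\|_{X_\beta}^{\rho+1}\mathfrak b(t)$ satisfies Assumption \ref{ass:eq}, and $u$ solves \eqref{eq:SEE} on each gap.

For a.e.\ $s$ we have $\P(s\in E)=0$. For such $s$, the process $u$ is a local solution from $s$ up to the next point of $E$. Its trace norm is comparable to $\delta^{-\e_*}$, so it tends to infinity there and the solution is maximal. This proves Assumption \ref{ass:ws}. The trace norm is essentially unbounded near every point of $E$, so $\Sg=E$.

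(2) Given $E_n\in\Ler_d$, choose $\pi_n>0$ with $\sum_n\pi_n=1$ and $\sum_n\pi_n\mathsf L_d(E_n,n)<\infty$. Apply (1) to the random set that equals $E_n$ with probability $\pi_n$. Then $\E\,\mathsf L_d(E,T)<\infty$ for all $T$, and $\si=\bigcup_nE_n$ by \eqref{eq:annealed}.
\end{proof}

For the Navier-Stokes exponents, the equation can be chosen to be a local conservation law with a quadratic flux.

\begin{proposition}\label{p:burgers}
Let $r\in(3,\infty)$, $\ell>0$ and $d=1-\frac\ell2(1-\frac3r)>0$, and let $E\in\Ler_d$. There are a bounded measurable vector field $\mathfrak b$ and a distributional solution
$$
u\in C([0,\infty);L^2)\cap L^\ell_{\rm loc}([0,\infty);L^r)\qquad\text{of}\qquad\partial_tu=\Delta u+\nabla\cdot(\mathfrak b\,u^2)\ \text{ on }\T^3
$$
with $\Sg=E$. Assumptions \ref{ass:eq} and \ref{ass:ws} hold in the scalar version of each $\mathbb X_q$. If $d=1/2$, then also $u\in L^2_{\rm loc}([0,\infty);H^1)$.
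\end{proposition}

\begin{proof}
With $\delta$ as above, put
$$
Q(x)=\pi^{-2}\sum_{i=1}^3\sin^2(\pi x_i),\qquad\psi=(Q+\delta)^{1/2},\qquad u=11+\Delta\psi.
$$
We have $|\nabla Q|^2\leq4Q$ and $\Delta Q=6-4\pi^2Q$. It follows that $\Delta\psi\geq2/\psi-2\pi\sqrt3$ and $|\nabla^j\psi|\lesssim\psi^{1-j}$. Thus $u\eqsim1/\psi$.

Moreover, $\partial_tu-\Delta u=\nabla\cdot J$, where $J=\nabla(\partial_t\psi-\Delta\psi)$ satisfies $|J|\lesssim\psi^{-2}$. This identity holds in distributions across $E$: replace $\delta$ by $\delta+\eta$ and let $\eta\downarrow0$, using $Q^{-1}\in L^1(\T^3)$. The same domination gives continuity in $L^2$. Take $\mathfrak b=J/u^2$.

Finally, $\|u\|_{L^r}\eqsim\delta^{-(1-3/r)/2}$ for every $r>3$, and $\|u\|_{H^1}^2\lesssim\delta^{-1/2}$. The integrability claims follow from \eqref{eq:delta}. Assumption \ref{ass:eq} is checked as for the NSEs, and the other claims follow as in the preceding proof.
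\end{proof}

\subsection{Examples with deterministic coefficients}
In the last two examples, all randomness comes from a scalar Brownian motion $W$. For $y\in\R^4$, let $\Phi(y)=y/|y|^2$. Then
$$
\partial_i\Phi=g_i(\Phi),\qquad\partial_i^2\Phi=f_i(\Phi),
$$
where $g_i(v)=|v|^2\mathbf e_i-2v_iv$ is quadratic, $f_i(v)=Dg_i(v)g_i(v)$ is cubic, and $(\mathbf e_i)$ is the standard basis. We consider $u(t,x)=\Phi(x,R_t)$ for $x\in\R^3$, where $R$ is a real process with $R_0=1$.

Take $X_0=H^{-1,4}(\R^3;\R^4)$, $X_1=H^{1,4}(\R^3;\R^4)$, $A=-\Delta$, $B=0$, $p=4$ and $\kappa=3/4$. Then $\zeta_*=9/16$ and $\Tr=B^{1/8}_{4,4}$. We use the embeddings
$$
L^{12/7}\embed H^{-1,4},\qquad H^{1/6,4}\embed L^{36/7},\qquad H^{3/8,4}\embed L^8.
$$
They show that a cubic $F$ satisfies Assumption \ref{ass:eq} with $(\rho,\beta)=(2,\frac7{12})$, and a quadratic $G$ with $(\rho,\beta)=(1,\frac{11}{16})$. Both give $\zc=3/8$, so $\Exc=3/16$ for $\zeta=\zeta_*$. By scaling and interpolation,
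$$
\|u\|_{L^4}\eqsim|R|^{-1/4},\qquad\|u\|_{\Tr}\lesssim1+|R|^{-3/8}.
$$
In both examples, $u$ is a local solution between the zeros of $R$, and $\P(R_s=0)=0$ for a.e.\ $s$. As in the proof of Theorem \ref{t:converse}, Assumption \ref{ass:ws} holds and $\Sg=\{0\}\cup\{t:R_t=0\}$.

\begin{example}[Brownian singular times]\label{ex:brownian}
Let $R=1+W$. By It\^o's formula, $u$ solves the autonomous polynomial system
$$
\dd u=\big(\Delta u-f_1(u)-f_2(u)-f_3(u)+\tfrac12f_4(u)\big)\dd t+g_4(u)\,\dd W.
$$
We have $\E\int_0^T\|u\|_{\Tr}^\ell\,\dd t<\infty$ for all $\ell<8/3$, and $1-\ell\,\Exc\downarrow1/2$ as $\ell\uparrow8/3$. The set $\Sg=\{0\}\cup\{t:W_t=-1\}$ a.s.\ has Hausdorff dimension exactly $1/2$ \cite[Chapter 4]{MP}. So the pathwise dimension bound is attained, although $\si=\{0\}$.
\end{example}

\begin{example}[Annealed singular times of full Minkowski dimension]\label{ex:dense}
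Let $\phi:\R\to[1,2]$ be smooth and Lipschitz, and equal on $[2n,2n+1]$ to the $n$-th element of an enumeration of $\mathbb Q\cap[1,2]$. Add a scalar unknown $\xi$ with $\xi(0)=0$, and consider
$$
\dd\xi=\one_{\{t\leq1\}}\,\dd W,\qquad\partial_tu=\Delta u-f_1(u)-f_2(u)-f_3(u)-\one_{\{t>1\}}\phi(\xi)g_4(u).
$$
Since $L^2\embed H^{-1,4}$, Assumption \ref{ass:eq} holds on the spaces $X_i\times\R$ with $m=1$ and $(\rho,\beta)=(2,\frac7{12})$. The system is solved by taking $R_t=1-\phi(W_1)(t-1)_+$, and all hypotheses of \cite[Theorem 3.8]{A} hold with $\ell=2$. The dimension bound there is $5/8$.

Each path has exactly one positive singular time, namely $1+1/\phi(W_1)$. The atoms of its law are dense in $[3/2,2]$. By \eqref{eq:annealed}, $\si$ has Minkowski dimension $1$.
\end{example}

\end{document}
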